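\documentclass[10pt]{article}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage[round]{natbib}
\usepackage{enumerate}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\renewcommand{\hat}{\widehat}
\renewcommand{\Pr}{\mathbb{P}}
\renewcommand{\Re}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\OP}{O_{\mathbb{P}}}
\newcommand{\oP}{o_{\mathbb{P}}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{The exact sparsity threshold in the central limit theorem for scaled eigenvectors of random dot product graphs}
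\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a necessary and sufficient condition on the sparsity of a random dot product graph for the rows of its adjacency spectral embedding to satisfy a central limit theorem. Earlier results require expected degrees of order at least $\log n$. We show that the true threshold for the degree scale $n\rho_n$ is $\delta_d^{-1}\sqrt{2\log n/\log\log n}$, where $\delta_d$ is the smallest eigenvalue of the second moment matrix of the latent positions. Below the threshold the embedding is not even consistent. In the critical window it is asymptotically normal on an event whose limiting probability we compute, and it degenerates off that event. We also show that, once vertices of unusually large degree are removed, the central limit theorem holds if and only if $n\rho_n\to\infty$.
\end{abstract}

\section{Introduction}
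\label{sec:intro}
The leading eigenvectors of the adjacency matrix are the standard estimate of the latent positions in a random dot product graph \citep{young2007}. \citet{athreya2013} proved that, after scaling and rotation, the error of this estimate at a given vertex converges to a mixture of multivariate normals. Their theorem concerns dense graphs, and it assumes that the second moment matrix of the latent positions has distinct eigenvalues. Later work removed the second restriction and allowed the edge probabilities to shrink by a factor $\rho_n$, provided that $n\rho_n$ is at least of order $\log n$. In the present work we determine all sequences $\rho_n$ for which the theorem holds. The transition occurs at
\[
n\rho_n\sim\frac{1}{\delta_d}\sqrt{\frac{2\log n}{\log\log n}},
\]
where the graph still has many isolated vertices. Our criterion also decides the sequences that lie on this threshold. The only assumption on the latent position distribution is that it has full rank.

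Section~\ref{sec:background} reviews earlier work. In Section~\ref{sec:clt} we state the main theorem, and we reduce it and its corollaries to a statement about the spectral norm of the noise. That statement is proved in Section~\ref{sec:norm}. Section~\ref{sec:trim} treats the trimmed embedding, and Section~\ref{sec:disc} contains some closing remarks.

\section{Background and Related Work}
\label{sec:background}
The theorem of \citet{athreya2013} was extended to $n\rho_n\gg\log^4 n$ by \citet{tang2018}. Related limit theorems under polylogarithmic degree conditions were proved by \citet{cape2019} for signal-plus-noise matrices, by \citet{rubin2022} for indefinite kernels, and by \citet{dionigi2022} for Chung--Lu graphs. The weakest sparsity condition we know of is $n\rho_n=\Omega(\log n)$. It is due to \citet{xie2024}, who builds on the entrywise analysis of \citet{abbe2020} and also obtains Berry--Esseen bounds. That condition is described there as minimal, because below it the adjacency matrix no longer concentrates about its mean at the usual rate. Our results show that the central limit theorem survives this loss of concentration.

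The scale $\sqrt{\log n/\log\log n}$ is familiar from the study of eigenvalues. \citet{krivelevich2003} showed that the largest eigenvalue of an Erd\H{o}s--R\'enyi graph is asymptotically the larger of the mean degree and the square root of the maximum degree. \citet{benaych2019} found the first-order behavior of the extreme eigenvalues of sparse inhomogeneous graphs, and our Lemma~\ref{lem:coarse} follows their method of isolating stars. The closest work on this side is that of \citet{alt2023}. For Erd\H{o}s--R\'enyi graphs they prove that the extreme eigenvalues are asymptotically Poisson and are governed by the first two spheres about vertices of large degree. They also describe how the Perron-type ``stray'' eigenvalue enters this part of the spectrum, and they remark that its eigenvector is close to the constant vector in Euclidean norm. Section~\ref{sec:norm} is guided by their picture. It does not use their results, since we need arbitrary latent position distributions, and they do not consider entrywise fluctuations.

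Our argument keeps one idea of \citet{athreya2013}: a Frobenius norm bound on the remainder, combined with exchangeability, is enough for a limit theorem about single rows. We control the remainder by counting walks, as in \citet{furedi1981} and \citet{erdos2013}. The counts show that the signal is almost exactly orthogonal to all eigenvectors of the noise with large eigenvalue. Signal and noise therefore compete only for a place among the $d$ largest eigenvalues, and the problem becomes a comparison of two numbers. Trimming by degree goes back to \citet{feige2005}, and we use the concentration theorem of \citet{le2017}.

\section{Central limit theorem for sparse random dot product graphs}
\label{sec:clt}

\begin{definition}[Sparse random dot product graph]
Fix a distribution $F$ on $\Re^d$ such that $x^\top y\in[0,1]$ for all $x,y$ in its support. Let $X_1,\dots,X_n$ be independent with law $F$, and assume that $\Delta=\Ex[X_1X_1^\top]$ has eigenvalues $\delta_1\ge\dots\ge\delta_d>0$. Let $\rho=\rho_n\in(0,1]$ converge to some $\rho_\infty\in[0,1]$, and put
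\[
\theta=n\rho,\qquad X=[X_1,\dots,X_n]^\top,\qquad P=\rho XX^\top .
\]
The adjacency matrix $A$ is symmetric with zero diagonal. Given $X$, the entries $A_{ij}$, $i<j$, are independent $\mathrm{Bern}(P_{ij})$ variables.
\end{definition}

\begin{definition}[Embedding]
\label{def:emb}
Let $\hat S$ be the diagonal matrix of the $d$ eigenvalues of $A$ of largest magnitude, and let $\hat V$ hold corresponding orthonormal eigenvectors. The embedding of $A$ is $\hat X=\hat V|\hat S|^{1/2}=[\hat X_1,\dots,\hat X_n]^\top$. Signs and ties are settled by any fixed rule applied after a uniformly random relabelling, so that the law of $(X,A,\hat X)$ is invariant under relabelling.
\end{definition}

Let $\nu$ be the law of $(X_1,\Sigma(X_1)^{1/2}g)$, where $g$ is an independent standard normal vector and
\[
\Sigma(x)=\Delta^{-1}\Ex\bigl[x^\top X_1(1-\rho_\infty x^\top X_1)X_1X_1^\top\bigr]\Delta^{-1}.
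\]
We say that \emph{the central limit theorem holds} for $\hat X$ if there are random orthogonal matrices $W_n$ such that, for every fixed $K$,
\begin{equation}
\label{eq:clt}
\Bigl(X_i,\ \sqrt n\,(W_n\hat X_i-\rho^{1/2}X_i)\Bigr)_{i\le K}\stackrel{\mathcal L}{\longrightarrow}\nu^{\otimes K}.
\end{equation}

The criterion for \eqref{eq:clt} involves two deterministic quantities. Put
\[
\mu(x)=\Ex[x^\top X_1],\qquad h(x)=\mu(x)^2+\Ex[x^\top X_1\,\mu(X_1)],\qquad \bar\mu=\Ex[\mu(X_1)].
\]
On the support of $F$ we have $\|x\|\le1$, $0\le h(x)\le 2$, and $\delta_d\|x\|^2\le\Ex[(x^\top X_1)^2]\le\mu(x)\le1$. In particular $\bar\mu>0$. For $\lambda>0$ let
\begin{equation}
\label{eq:M}
M(\lambda)=\frac{\theta}{\lambda}\Delta+\frac{\theta^2}{\lambda^3}\Ex[\mu(X_1)X_1X_1^\top]+\frac{\theta^2}{\lambda^4}\Delta^2+\frac{\theta^3}{\lambda^5}\Ex[h(X_1)X_1X_1^\top].
\end{equation}
The smallest eigenvalue of $M(\lambda)$ decreases strictly from $\infty$ to $0$. Let $\lambda_*$ be the point at which it equals $1$, and put $t=\lambda_*^2$. As $\theta\to\infty$ we have $\lambda_*=\delta_d\theta+O(1)$. This number locates the weakest signal eigenvalue.

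Next draw $x\sim F$, and let $y_1,\dots,y_D$ be the points of a Poisson process with intensity $\theta\,x^\top y\,dF(y)$. Given these, let $N$ be Poisson with mean $\omega=\theta\sum_u\mu(y_u)$. Define
\begin{equation}
\label{eq:Z}
Z=D+\frac Nt+\frac{\theta^2}{t^2}\sum_{u=1}^Dh(y_u),\qquad \tau_n=n\,\Pr[Z>t].
\end{equation}
Informally, $\tau_n$ is the expected number of vertices whose neighborhoods produce an eigenvalue above $\lambda_*$. Finally, let $Y=\rho^{1/2}X+\rho^{-1/2}(A-P)X(X^\top X)^{-1}$ be the usual linear approximation to the embedding.

\begin{theorem}
\label{thm:main}
The central limit theorem holds for $\hat X$ if and only if $\theta\to\infty$ and $\tau_n\to0$. More precisely, suppose that $\theta\to\infty$, and let $\cG_n=\{\|A-P\|<\lambda_*\}$.
\begin{enumerate}[(a)]
\item $\Pr[\cG_n]=e^{-\tau_n}+o(1)$.
\item There are orthogonal $W_n$ such that $\|\hat XW_n^\top-Y\|_F=\OP(\theta^{-1/4})$ on $\cG_n$. If $\tau_n$ is bounded, then \eqref{eq:clt} holds conditionally on $\cG_n$.
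\item On the complement of $\cG_n$ there is a unit vector $w$ such that $|w^\top\hat X_i|\le\rho^{1/2}\theta^{-1/4}$ for all but $\oP(n)$ vertices $i$. If $\tau_n\not\to0$, then no choice of orthogonal $W_n$ makes $\rho^{-1/2}W_n\hat X_i-X_i\to0$ in probability for every fixed $i$.
\end{enumerate}
\end{theorem}

Away from a narrow window the criterion depends on $F$ only through $\delta_d$.

\begin{corollary}
\label{cor:threshold}
Let $\theta_c=\delta_d^{-1}\sqrt{2\log n/\log\log n}$. The central limit theorem holds for $\hat X$ if $\liminf\theta/\theta_c>1$, and it fails if $\liminf\theta/\theta_c<1$.
\end{corollary}

The case $\rho=1$ recovers the limit law of \citet{athreya2013}, with repeated eigenvalues allowed. For Erd\H{o}s--R\'enyi graphs the criterion takes a simple form inside the window as well.

\begin{corollary}
\label{cor:ER}
Consider $G(n,\theta/n)$, that is, $d=1$ and $X_i\equiv1$. Suppose that $\theta\to\infty$ and that $\theta^2+\theta$ stays bounded away from the integers. Then
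\[
\tau_n\sim n\,\Pr[\mathrm{Poisson}(\theta)>\theta^2+\theta+2].
\]
Hence the central limit theorem holds if and only if the right-hand side tends to zero.
\end{corollary}

Unless stated otherwise, we assume from now on that $\theta\to\infty$. We write $E=A-P$ and $P=VSV^\top$, where $V\in\Re^{n\times d}$ has orthonormal columns and $S$ is diagonal with decreasing entries. Then $\|S\|\le\theta$ and $S/\theta\to\diag(\delta_1,\dots,\delta_d)$ in probability. The degree of vertex $v$ is $D_v$. Matrix error terms are measured in the spectral norm $\|\cdot\|$, the constants $c,C>0$ do not depend on $n$, and ``w.h.p.'' means with probability tending to one. If $\zeta$ is Poisson or binomial with mean at most $m$, then for $s>0$
\begin{equation}
\label{eq:tail}
\Pr[\zeta\ge s]\le(em/s)^s,\qquad \Pr[\zeta\ge m+s]\le\exp\Bigl(-\frac{s^2}{2(m+s)}\Bigr).
\end{equation}

We use the following result, which is Theorem~2.1 of \citet{le2017} with $r=1$. Let $A$ have independent edges with probabilities $p_{ij}$, and let $d_0=\max np_{ij}$. With probability at least $1-1/n$, every matrix $A'$ obtained by reducing the weights of edges incident to at most $10n/d_0$ vertices satisfies $\|A'-\Ex A\|\le C(\sqrt{d_0}+\sqrt{d'})$, where $d'$ is the maximum degree of $A'$.

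\begin{proposition}
\label{prop:LLV}
Let $A^{(s)}$ be obtained from $A$ by deleting all edges at vertices of degree greater than $s$. W.h.p., $\|A^{(s)}-P\|\le C\sqrt s$ for all $s\ge2\theta$. Moreover, let $J$ be the set of vertices that, together with all their neighbors, have degree at most $2\theta$. Then $\Pr[i\notin J]\le C\theta e^{-\theta/4}$, and $A$ and $A^{(s)}$ have the same rows in $J$ for $s\ge2\theta$.
\end{proposition}

\begin{proof}
By \eqref{eq:tail} and Markov's inequality, w.h.p.\ at most $10n/\theta$ degrees exceed $2\theta$. Apply the quoted theorem given $X$, noting that $d_0\le\theta$ and $\|\Ex[A\mid X]-P\|\le1$. The bound on $\Pr[i\notin J]$ follows from \eqref{eq:tail} and a union bound over the possible neighbors of $i$.
\end{proof}

Although $\|E\|$ may be much larger than $\sqrt\theta$, every fixed power of $E$ acts on the signal as if it were not.

\begin{lemma}
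\label{lem:walks}
For fixed $k$ we have $\|E^kV\|=\OP(\theta^{k/2})$, and $\|V^\top EV\|=\OP(1)$. Let $\Gamma_k=n^{-1}X^\top E^kX$. If $\theta\le\log n$, then up to errors $\OP(n^{-1/3})$,
\[
\Gamma_0=\Delta,\qquad\Gamma_1=0,\qquad\Gamma_2=\theta\,\Ex[\mu(X_1)X_1X_1^\top],\qquad\Gamma_3=\theta\Delta^2,
\]
while $\Gamma_4=\theta^2\,\Ex[h(X_1)X_1X_1^\top]+\OP(\theta)$ and $\Gamma_5=\OP(\theta^2)$.
\end{lemma}

\begin{proof}
An entry of $n\Gamma_k$ is a sum over walks $i_0,\dots,i_k$ of terms $X_{i_0a}X_{i_kb}\prod_lE_{i_{l-1}i_l}$. Given $X$, the entries of $E$ above the diagonal are independent and centered, with $\Ex[|E_{ij}|^r\mid X]\le\rho$ for $r\ge2$. Also $|E_{ii}|\le\rho$. So a term has nonzero mean only if its walk uses each of its $e$ distinct non-loop edges at least twice. In that case $e\le k/2$, the walk has at most $e+1$ vertices, and the mean is at most $\rho^e$ in absolute value. Hence $\|\Ex\Gamma_k\|\le C_k\theta^{\lfloor k/2\rfloor}$.

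Two terms are independent if their walks share no vertex. Otherwise the union of the walks is connected. The covariance then vanishes unless each of the $e$ non-loop edges of the union is used at least twice in total, so that $e\le k$, and it is at most $2\rho^e$ in absolute value. Hence the entries of $\Gamma_k$ have variance at most $C_k\theta^k/n$. The first two claims follow, because $X^\top X/n\to\Delta$ and so w.h.p.\ $\|E^kV\|^2\le C\tr\Gamma_{2k}$ and $\|V^\top EV\|\le C\|\Gamma_1\|$.

Now let $\theta\le\log n$. A loop costs an extra factor $\rho$, so walks with loops are negligible. For $r\ge2$ and $i\ne j$ we have $\Ex[E_{ij}^r\mid X]=P_{ij}+O(\rho^2)$. The remaining walks are $iji$ for $k=2$ and $ijij$ for $k=3$. For $k=4$ they are $ijili$ and $ijlji$, which give the two parts of $h$, and $ijiji$, which contributes $O(\theta)$.
\end{proof}

The next two lemmas give the central limit theorem for any version of the noise whose norm is small.

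\begin{lemma}
\label{lem:linear}
Let $H$ be a random symmetric matrix with $\|H\|=\OP(\theta^{3/4})$ and $\|(H-E)V\|=\OP(1)$. Let $\Lambda$ and $U$ hold the $d$ largest eigenvalues of $B=P+H$, in decreasing order, and their eigenvectors. W.h.p.\ these eigenvalues are positive and largest in magnitude. Moreover,
\[
\Lambda=S+\OP(\theta^{3/4}),\qquad UU^\top=VV^\top+\OP(\theta^{-1/2}),\qquad U\Lambda U^\top=YY^\top+\OP(\theta^{1/4}).
\]
\end{lemma}

\begin{proof}
The claims about eigenvalues follow from Weyl's inequality. Put $R=I-UU^\top$ and $R_0=I-VV^\top$. Multiplying $BV=VS+HV$ by $R$ gives $RVS=(RB)RV-RHV$. Here $\|RB\|\le\|H\|=\oP(\theta)$, and $\|HV\|=\OP(\theta^{1/2})$ by Lemma~\ref{lem:walks}. Hence $\|R-R_0\|=\|RV\|=\OP(\theta^{-1/2})$. It follows that
\[
B-U\Lambda U^\top=RPR+RHR=R_0HR_0+\OP(\theta^{1/4}).
\]
Since $V^\top HV=\OP(1)$, we obtain $U\Lambda U^\top=P+EVV^\top+VV^\top E+\OP(\theta^{1/4})$. On the other hand, $Y$ equals $VS^{1/2}+EVS^{-1/2}$ times an orthogonal matrix. Thus $YY^\top=P+EVV^\top+VV^\top E+\OP(1)$.
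\end{proof}

\begin{lemma}
\label{lem:gram}
Let $\mathcal A_n$ be events invariant under relabelling, and suppose that $\|\hat X\hat X^\top-YY^\top\|=\OP(\theta^{1/4})$ on $\mathcal A_n$. Then there are orthogonal $W_n$ with $\|\hat XW_n^\top-Y\|_F=\OP(\theta^{-1/4})$ on $\mathcal A_n$. If $\liminf\Pr[\mathcal A_n]>0$, then \eqref{eq:clt} holds conditionally on $\mathcal A_n$.
\end{lemma}

\begin{proof}
The first step is a standard Procrustes bound; compare \citet{tu2016}. Choose $W_n$, as a function of $\hat X^\top Y$, so that $W_n\hat X^\top Y$ is symmetric and positive semidefinite. Put $R_\pm=\hat XW_n^\top\pm Y$. Then $R_+^\top R_-$ is symmetric and $R_+^\top R_+\succeq Y^\top Y$. Since $\hat X\hat X^\top-YY^\top=(R_-R_+^\top+R_+R_-^\top)/2$,
\[
2\|\hat X\hat X^\top-YY^\top\|_F^2=\tr(R_-^\top R_-R_+^\top R_+)+\tr\bigl((R_+^\top R_-)^2\bigr)\ge\sigma_{\min}(Y)^2\|R_-\|_F^2 .
\]
The matrix on the left has rank at most $2d$, and $\sigma_{\min}(Y)^2\ge c\theta$ w.h.p. This proves the first claim.

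Let $Y_i^\top$ be the $i$th row of $Y$, and put
\[
\xi_i=\sqrt n\,(Y_i-\rho^{1/2}X_i)=(X^\top X/n)^{-1}\,\theta^{-1/2}\sum_jE_{ij}X_j .
\]
Given $X_1$ and $X_2$, the vectors $(E_{1j}X_j,E_{2j}X_j)$, $j>2$, are i.i.d., centered and bounded. Their covariance is block diagonal, with blocks $\rho\,(\Delta\Sigma(X_i)\Delta+o(1))$ for $i=1,2$. As $\theta\to\infty$, the Lindeberg--Feller theorem shows that $(X_i,\xi_i)_{i\le2}$ converges in law to $\nu^{\otimes2}$. By exchangeability and Chebyshev's inequality, the empirical measure of $(X_i,\xi_i)_{i\le n}$ converges weakly to $\nu$ in probability.

The residuals $r_i=\sqrt n(W_n\hat X_i-\rho^{1/2}X_i)$ satisfy $n^{-1}\sum_i\|r_i-\xi_i\|^2=\|R_-\|_F^2$. So, given $\mathcal A_n$, the empirical measure of the pairs $(X_i,r_i)$ also converges to $\nu$. These pairs are exchangeable given $\mathcal A_n$, because $\hat X^\top Y$ is invariant under relabelling. The first $K$ of them are therefore distributed as a uniform sample without replacement, and \eqref{eq:clt} follows.
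\end{proof}

We now split the noise according to its own spectrum. Let $\Pi$ be the spectral projection of $E$ for the interval $[-\theta^{3/4},\theta^{3/4}]$. For fixed $j\ge0$ and $k=2j+80$, Lemma~\ref{lem:walks} gives
\begin{equation}
\label{eq:decouple}
\|E^j(I-\Pi)V\|\le\theta^{-3k/4}\|E^{j+k}V\|=\OP(\theta^{-20}).
\end{equation}
So Lemma~\ref{lem:linear} applies to $H=E\Pi$. For the rest of this section, $B$, $U$ and $\Lambda$ refer to this choice, and $\beta$ is the smallest diagonal entry of $\Lambda$. Thus $\beta=\lambda_*+\oP(\theta)$. Since $(I-\Pi)U\Lambda=(I-\Pi)BU=(I-\Pi)PU$, we have
\begin{equation}
\label{eq:quasi}
AU-U\Lambda=E(I-\Pi)U=E(I-\Pi)VSV^\top U\Lambda^{-1}=\OP(\theta^{-20}).
\end{equation}

\begin{lemma}
\label{lem:beta}
If $\theta\le\log n$, then $\beta=\lambda_*+\OP(\theta^{-2})$.
\end{lemma}

\begin{proof}
Let $\lambda\in[\delta_d\theta/2,2\theta]$. Conjugating $B-\lambda$ by $(\lambda-H)^{-1/2}$ shows that $\beta>\lambda$ if and only if $\rho X^\top(\lambda-H)^{-1}X\succ I$. We use the identity
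\begin{equation}
\label{eq:resolvent}
(\lambda-H)^{-1}=\sum_{k=0}^5\lambda^{-k-1}H^k+\lambda^{-6}H^3(\lambda-H)^{-1}H^3 .
\end{equation}
The last term contributes at most $C\theta^{-6}\|H^3V\|^2=\OP(\theta^{-3})$. By \eqref{eq:decouple}, $\rho X^\top H^kX=\theta\Gamma_k+\OP(\theta^{-19})$. Lemma~\ref{lem:walks} now gives $\rho X^\top(\lambda-H)^{-1}X=M(\lambda)+\OP(\theta^{-3})$, uniformly in $\lambda$. Since $M'(\lambda)\preceq-c\theta^{-1}I$ on this range, the claim follows.
\end{proof}

\begin{proposition}
\label{prop:dichotomy}
On the event $\{\|E\|\le\beta-\theta^{-2}\}$ we have $\|\hat X\hat X^\top-YY^\top\|=\OP(\theta^{1/4})$. On the event $\{\|E\|\ge\beta+\theta^{-2}\}$ there is a unit vector $w$ with $\sum_{i\in J}(w^\top\hat X_i)^2=\OP(1)$.
\end{proposition}

\begin{proof}
We use repeatedly the following fact. If $\|(A-\lambda)u\|\le\epsilon$, then the projection of $u$ onto the eigenvectors of $A$ whose eigenvalues are at distance at least $\gamma$ from $\lambda$ has norm at most $\epsilon/\gamma$.

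Consider the first event. Since $P\succeq0$ has rank $d$, all but the $d$ largest eigenvalues of $A$ lie in $[-\|E\|,\|E\|]$. By \eqref{eq:quasi} and the Courant--Fischer theorem, the $d$ largest are at least $\beta-\OP(\theta^{-20})$. So w.h.p.\ they are the entries of $\hat S$, and \eqref{eq:quasi} gives $\hat V\hat V^\top=UU^\top+\OP(\theta^{-18})$. As $\|A\|=\OP(\theta)$ on this event,
\[
\hat X\hat X^\top=A\hat V\hat V^\top=U\Lambda U^\top+\OP(\theta^{-17}),
\]
and Lemma~\ref{lem:linear} gives the claim.

Consider the second event, and let $\hat s$ be the smallest diagonal entry of $|\hat S|$. Since $V^\top AV=S+\OP(1)$, we have $\hat s\ge c\theta$ w.h.p. We claim that
\begin{equation}
\label{eq:smin}
\sigma_{\min}(V^\top\hat V)=\OP(\theta^{-1/2}).
\end{equation}
Let $y$ be a unit eigenvector of $E$ with eigenvalue $\lambda=\pm\|E\|$. W.h.p.\ $\Pi y=0$, so by \eqref{eq:decouple} we have $\|V^\top y\|=\OP(\theta^{-20})$ and $\|(A-\lambda)y\|=\|Py\|=\OP(\theta^{-19})$. If $\hat s\le\|E\|-\theta^{-2}/2$, then every eigenvalue omitted from $\hat S$ is at distance at least $\theta^{-2}/2$ from $\lambda$. So $y$ is within $\OP(\theta^{-17})$ of the range of $\hat V$, and \eqref{eq:smin} follows. Otherwise every eigenvalue in $\hat S$ is at distance at least $\theta^{-2}/2$ from $\beta$. By \eqref{eq:quasi}, the last column $u_d$ of $U$ then satisfies $\|\hat V^\top u_d\|=\OP(\theta^{-18})$. This column is within $\OP(\theta^{-1/2})$ of the range of $V$, and $V^\top\hat V$ is square, so \eqref{eq:smin} holds again.

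Choose a unit vector $a$ attaining \eqref{eq:smin}, and put $u=\hat Va$. By Proposition~\ref{prop:LLV}, the restriction of $Au$ to $J$ has norm at most
\[
\|Pu\|+\|A^{(2\theta)}-P\|=\OP(\theta^{1/2}).
\]
Also $Au=\hat Xw'$, where $w'=|\hat S|^{-1/2}\hat Sa$ has norm at least $\hat s^{1/2}$. Take $w=w'/\|w'\|$.
\end{proof}

It remains to compare $\|E\|$ with $\lambda_*$. The following proposition is proved in Section~\ref{sec:norm}.

\begin{proposition}
\label{prop:norm}
Suppose that $t\log\theta/\log n\to\kappa\in[0,\infty]$.
\begin{enumerate}[(i)]
\item If $\kappa>1$, then $\tau_n\to0$, and for some $\epsilon>0$, w.h.p.\ $\|E\|\le(1-\epsilon)\lambda_*$.
\item If $\kappa<1$, then $\tau_n\to\infty$, and for some $\epsilon>0$, w.h.p.\ $\|E\|\ge(1+\epsilon)\lambda_*$.
\item If $\kappa=1$ and $\tau_n\to\tau\in[0,\infty]$, put $\lambda_\pm=\lambda_*\pm\theta^{-15/8}$. Then $\Pr[\|E\|<\lambda_-]\to e^{-\tau}$ and $\Pr[\|E\|\ge\lambda_+]\to1-e^{-\tau}$.
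\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $\theta\to\infty$. Every subsequence has a further subsequence along which $\kappa$ and $\tau$ exist, so Proposition~\ref{prop:norm} gives (a). It also shows that w.h.p.\ $\|E\|\le\beta-\theta^{-2}$ on $\cG_n$ and $\|E\|\ge\beta+\theta^{-2}$ off $\cG_n$. Here we use $\beta=\lambda_*+\oP(\theta)$ in cases (i) and (ii), and Lemma~\ref{lem:beta} in case (iii). Part (b) now follows from Proposition~\ref{prop:dichotomy} and Lemma~\ref{lem:gram}.

Off $\cG_n$, Proposition~\ref{prop:dichotomy} shows that only $\OP(\theta^{1/2}/\rho)=\oP(n)$ vertices of $J$ have $|w^\top\hat X_i|>\rho^{1/2}\theta^{-1/4}$. Only $\oP(n)$ vertices lie outside $J$, so the first claim of (c) holds. Suppose that $\tau_n\not\to0$, so that $\Pr[\cG_n^c]\ge c$ along a subsequence, and fix $K$. By exchangeability, with probability at least $c-o(1)$ the matrix $\rho^{-1}\sum_{i\le K}\hat X_i\hat X_i^\top$ has an eigenvalue at most $K\theta^{-1/2}$. Its eigenvalues are unchanged by $W_n$. Consistency would therefore force $\sum_{i\le K}X_iX_i^\top$ to be singular with probability at least $c$, which is false for large $K$. This proves (c). Since \eqref{eq:clt} implies consistency when $\theta\to\infty$, the equivalence is proved in this case.

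Finally, suppose that $\theta\to\theta_0<\infty$ along a subsequence, so that $\rho_\infty=0$. Given $X$, vertex $1$ is isolated with probability at least $(1-\rho)^n\ge c$. In that case $\hat X_1=0$, and the residual in \eqref{eq:clt} equals $-\sqrt\theta X_1$. If \eqref{eq:clt} held, $\nu$ would give positive mass to $\{(x,z):x\ne0,\ z=-\sqrt{\theta_0}\,x\}$. But for $x\ne0$ in the support of $F$ we have $x^\top\Delta\Sigma(x)\Delta x=\Ex[(x^\top X_1)^3]>0$, so $\mathcal N(0,\Sigma(x))$ has no atoms. Hence \eqref{eq:clt} fails.
\end{proof}

\subsection{Corollaries}

\begin{proof}[Proof of Corollary~\ref{cor:threshold}]
By Theorem~\ref{thm:main} we may assume that $\theta\to\infty$. Then $t\sim\delta_d^2\theta^2$ and $t\log\theta\sim\frac12t\log t$. The number $\ell=\delta_d^2\theta_c^2$ satisfies $\frac12\ell\log\ell\sim\log n$. Hence $\kappa=\lim(\theta/\theta_c)^2$ along any subsequence on which the latter limit exists. Apply parts (i) and (ii) of Proposition~\ref{prop:norm}.
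\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ER}]
Here $\mu=1$ and $h=2$, and \eqref{eq:M} gives $\lambda_*=\theta+1+\theta^{-1}+O(\theta^{-2})$. We have $Z=aD+(N-\theta D)/t$ with $a=1+\theta/t+2\theta^2/t^2$, and $t/a=\theta^2+\theta+2+O(\theta^{-1})$. Let $k=\lceil\theta^2+\theta+2\rceil$.

If $D\ge k$, then $aD-t\ge D-k+c$, and Chebyshev's inequality gives $\Pr[Z\le t\mid D]=O(\theta^{-1})$ uniformly. If $D=k-j$ with $j\ge1$, then $t-aD\ge cj$, and \eqref{eq:tail} gives $\Pr[Z>t\mid D]\le e^{-cj\theta}$. Since $\Pr[D=k-j]\le(k/\theta)^j\Pr[D=k]$, these values of $D$ contribute $o(\Pr[D=k])$. Thus $\Pr[Z>t]\sim\Pr[D\ge k]$.
\end{proof}

\section{The spectral norm of the noise}
\label{sec:norm}
In this section we prove Proposition~\ref{prop:norm}. Recall that $t\asymp\theta^2$. For fixed $\alpha>0$, call a vertex \emph{$\alpha$-heavy} if its degree is at least $\alpha t$. By \eqref{eq:tail}, a given vertex is $\alpha$-heavy with probability at most $\exp(-(1+o(1))\alpha t\log\theta)$, and the same bound holds for $\Pr[D\ge\alpha t]$.

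Suppose that $0<\kappa<\infty$, so that $\theta=n^{o(1)}$. Specify $e$ edges on a set of vertices of bounded size, and mark $r$ of these vertices. Then
\begin{equation}
\label{eq:first}
\Pr[\text{the edges are present and the marked vertices are $\alpha$-heavy}]\le\rho^e\,n^{-r\alpha\kappa+o(1)}.
\end{equation}
Indeed, the graph is stochastically dominated by $G(n,\rho)$, and each marked vertex needs $\alpha t-O(1)$ edges leaving the set. These requirements concern disjoint sets of edges.

We also record two facts about the variables in \eqref{eq:Z}. If $\kappa>0$, then \eqref{eq:tail} gives
\begin{equation}
\label{eq:N}
\Pr[D\le2t,\ N>4t\theta]\le e^{-t\theta/2}=o(1/n).
\end{equation}
Since $D$ is mixed Poisson, for every $k$,
\begin{equation}
\label{eq:mixed}
e^{-\theta}\frac{(\theta\bar\mu)^k}{k!}\le e^{-\theta}\frac{\theta^k}{k!}\Ex[\mu(X_1)^k]\le\Pr[D=k]\le\frac{\theta^k}{k!}\Ex[\mu(X_1)^k].
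\end{equation}

\begin{lemma}
\label{lem:coarse}
Let $0<\kappa<\infty$, fix $\alpha,\epsilon>0$, and let $\cL=\{v:D_v<\alpha t\}$. W.h.p.\ the principal submatrix $E_{\cL\cL}$ has norm at most $(\sqrt\alpha+\epsilon)\lambda_*$.
\end{lemma}

\begin{proof}
Fix a small $\gamma>0$ and an integer $r>1/(\gamma\kappa)$, and let $L=\{v:D_v>\gamma t\}$. By \eqref{eq:first}, the expected number of trees with at most $2r+1$ vertices, $r$ of them in $L$, is at most $n^{1-r\gamma\kappa+o(1)}\to0$. So w.h.p.\ every ball of radius two contains fewer than $r$ vertices of $L$. Since $n^5\rho^6\to0$, w.h.p.\ no two vertices have three common neighbors.

The restriction of $A-A^{(\gamma t)}$ to $\cL$ has two parts. The edges inside $L\cap\cL$ form a graph of norm at most $r$. The edges from $L\cap\cL$ to $\cL\setminus L$ form a bipartite graph with biadjacency matrix $R$, say. The matrix $RR^\top$ has diagonal entries below $\alpha t$ and off-diagonal row sums at most $2r$. With Proposition~\ref{prop:LLV}, this gives
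\[
\|E_{\cL\cL}\|\le C\sqrt{\gamma t}+r+\sqrt{\alpha t+2r},
\]
where $C$ does not depend on $\gamma$. Take $\gamma$ small enough.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:norm}(i) and (ii)]
Let $\kappa>1$ and $1/\kappa<\alpha<1$. W.h.p.\ no vertex is $\alpha$-heavy. The norm bound follows from Lemma~\ref{lem:coarse} if $\kappa<\infty$. If $\kappa=\infty$, it follows from Proposition~\ref{prop:LLV} with $s=\alpha t$ and $\alpha$ small. Also $\Pr[D\ge\alpha t]=o(1/n)$, while $D<\alpha t$ and $N\le4t\theta$ imply $Z<t$. So $\tau_n\to0$ by \eqref{eq:N}.

Let $\kappa<1$ and $1<\alpha<1/\kappa$, and put $k=\lceil\alpha t\rceil$. By \eqref{eq:mixed}, $\tau_n\ge n\Pr[D=k]\ge n^{1-\alpha\kappa-o(1)}\to\infty$. A small ball about a nonzero point of the support of $F$ has positive measure, and inner products within it are at least some $c>0$. W.h.p.\ there are two disjoint sets of $m\asymp n$ vertices with latent positions in this ball. Given $X$, the vertices of the first set independently have at least $k$ neighbors in the second, each with probability at least
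\[
(cm\rho/k)^k(1-c\rho)^m=n^{-\alpha\kappa+o(1)}.
\]
So w.h.p.\ some vertex is $\alpha$-heavy. The norm of a column of $E$ gives
\begin{equation}
\label{eq:column}
\|E\|\ge(1-\rho)\max_v\sqrt{D_v},
\end{equation}
and (ii) follows.
\end{proof}

\subsection{The critical window}
From now on $\kappa=1$. Put $t_0=t-\theta\log\theta$ and $\eta=\theta^{-3/4}$.

Let $T$ be the following random tree, cut off at depth four. Its root has a type drawn from $F$, and the types of the children of a vertex of type $x$ form a Poisson process with intensity $\theta\,x^\top y\,dF(y)$. The variables in \eqref{eq:Z} are functions of $T$: the root has $D$ children, of types $y_u$, and $N$ grandchildren. We use the same definitions for any rooted tree with types. Let $A_T$ be the adjacency matrix of the tree with its root removed, let $a$ be the indicator vector of the children of the root, and put $Q_j=\|A_T^ja\|^2$. Then
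\[
Q_0=D,\qquad Q_1=N,\qquad Q_2=\sum_{u=1}^D(N_u^2+N_u'),
\]
where $N_u$ and $N'_u$ count the children and the grandchildren of $u$. Call a tree \emph{moderate} if all its degrees are at most $2t$. By \eqref{eq:tail}, $T$ is moderate with probability at least $1-n^{-2+o(1)}$.

Let $T_v$ be the subgraph induced by the ball of radius four about $v$, rooted at $v$, with the latent positions as types. Call a set of vertices \emph{separated} if their balls are disjoint trees with no edges between them.

\begin{lemma}
\label{lem:tree}
Fix $r\ge1$ and $\alpha>0$. Uniformly over measurable sets $\cT$ of moderate trees,
\begin{align}
\Pr[1,\dots,r\text{ are separated and }T_1,\dots,T_r\in\cT]&=(1+o(1))\Pr[T\in\cT]^r,\label{eq:compare}\\
\Pr[1,\dots,r\text{ are $\alpha$-heavy and not separated}]&\le n^{-r\alpha-1+o(1)}.\label{eq:sep}
\end{align}
If $D\ge t_0$ on $\cT=\cT_n$ and $n\Pr[T\in\cT]\to\sigma\in[0,\infty]$, then $\Pr[T_v\notin\cT\text{ for all }v]\to e^{-\sigma}$.
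\end{lemma}

\begin{proof}
Fix a forest of $r$ moderate trees of depth at most four, with $m=n^{o(1)}$ vertices in all. Call a vertex inner if its depth is less than four. Write $(n)_k$ for the falling factorial. Up to a symmetry factor, the density with respect to $F^{\otimes m}$ of observing this forest about $1,\dots,r$, with types $(x_u)$, is
\[
(n-r)_{m-r}\prod_{uv\text{ edge}}\rho x_u^\top x_v\prod_{uv\text{ non-edge}}(1-\rho x_u^\top x_v)\ \Bigl(\Ex\prod_{u\text{ inner}}(1-\rho x_u^\top X_1)\Bigr)^{n-m}.
\]
For $r$ independent copies of $T$ the density is, up to the same factor,
\[
\prod_{uv\text{ edge}}\theta x_u^\top x_v\ \exp\Bigl(-\theta\sum_{u\text{ inner}}\mu(x_u)\Bigr).
\]
The forest has $m-r$ edges, so the two agree up to a factor $1+O(m^2\theta^2/n)$. This proves \eqref{eq:compare}.

If $1,\dots,r$ are not separated, then two of them are joined by a path of length at most nine, or one of them lies in a connected subgraph with a cycle and at most nine edges. In both cases the subgraph has more edges than it has vertices outside $\{1,\dots,r\}$. Summing \eqref{eq:first} over such subgraphs gives \eqref{eq:sep}.

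For the last claim, apply \eqref{eq:compare} and \eqref{eq:sep} with $1-1/r<\alpha<1$. The $r$th factorial moment of $\#\{v:T_v\in\cT\}$ is $(1+o(1))(n\Pr[T\in\cT])^r+o(1)$. If $\sigma<\infty$, the count is asymptotically Poisson with mean $\sigma$. If $\sigma=\infty$, use Chebyshev's inequality.
\end{proof}

The next lemma shows that $Z$ approximates the relevant walk counts to within $o(\eta)$, and that $Z$ is unlikely to fall within $\eta$ of $t$.

\begin{lemma}
\label{lem:Z}
Suppose that $n\Pr[D\ge t+2]$ is bounded.
\begin{enumerate}[(a)]
\item Outside an event of probability $o(1/n)$, if $D\ge t_0$ then
\[
|Q_0+Q_1/t+Q_2/t^2-Z|+Q_3/t^3\le\theta^{-9/10}.
\]
\item $n\Pr[Z>t-\eta]\le(1+o(1))\,n\Pr[Z>t+\eta]+o(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $k_0=\lceil t+2\rceil$. For $k\le k_0$, Lyapunov's inequality gives $\Ex[\mu(X_1)^k]\,\bar\mu^{k_0-k}\le\Ex[\mu(X_1)^{k_0}]$. By \eqref{eq:mixed}, therefore, $\Pr[D=k]\le e^\theta(C\theta)^{k_0-k}\Pr[D=k_0]$. Summing over $k$,
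\begin{equation}
\label{eq:candidates}
n\Pr[D\ge t_0]\le\exp(C\theta\log^2\theta).
\end{equation}
Put $m=\theta\log^3\theta$. Since $\Pr[D>2t]=o(1/n)$, we may discard any event whose conditional probability given $t_0\le D\le2t$ is at most $e^{-cm}$.

(a) Condition on the root and its children, with $t_0\le D\le2t$. By \eqref{eq:tail}, except with probability $C\theta^4e^{-m}$, every vertex other than the root has at most $m$ children. A forest of maximum degree $m+1$ has norm at most $2\sqrt{m+1}$. Hence $Q_3\le Cm^3t$, and $Q_3/t^3=O(\theta^{-1}\log^9\theta)$.

The variables $q_u=N_u^2+N_u'$ are independent, with means $\theta^2h(y_u)+\theta\mu(y_u)$ and variances at most $C\theta^3$. On the event just described they equal their truncations $\min(q_u,2m^2)$. Truncation does not increase the variance, and by the Cauchy--Schwarz inequality it changes the mean by at most $1$. Bernstein's inequality for the truncated variables gives
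\[
\Bigl|Q_2-\theta^2\sum_uh(y_u)\Bigr|\le\theta^3\log^{10}\theta
\]
except with probability $e^{-cm}$. Dividing by $t^2$ proves (a).

(b) Let $\epsilon=\bar\mu^2/4$. Let $\mathcal C$ be the event that $t_0\le D\le2t$, the type $x$ of the root has $\mu(x)\ge\epsilon$, and at least half of the children have $\|y_u\|\ge\epsilon$. On $\mathcal C$ we have $c\theta^3\le\omega\le2t\theta$. Given $x$, the density of having exactly $k$ children, of types $y_1,\dots,y_k$, is at most $(\theta^k/k!)\prod_ux^\top y_u$. So the probability that $D=k$ and one of the last two conditions fails is at most $2\epsilon^{k/2}\theta^k/k!$. By \eqref{eq:mixed} this is at most $2^{1-k}e^\theta\Pr[D=k]$, which we may discard. Moreover, $D<t_0$ and $N\le4t\theta$ imply $Z<t-1$. In view of \eqref{eq:N}, it suffices to bound $\Pr[\mathcal C,\,Z>t-\eta]$. We split this event according to the size of $N-\omega$.

First let $j=\lceil2\eta t\rceil=O(\theta^{5/4})$, and condition on the root and its children. On $\mathcal C$, for $k\le\omega+\theta^{5/3}$,
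\[
\frac{\Pr[N=k]}{\Pr[N=k+j]}\le\Bigl(\frac{k+j}{\omega}\Bigr)^j\le\exp(C\theta^{-1/12}).
\]
Increasing $N$ by $j$ increases $Z$ by at least $2\eta$. Hence
\begin{equation}
\label{eq:partA}
\Pr[\mathcal C,\ Z>t-\eta,\ N\le\omega+\theta^{5/3}]\le(1+o(1))\Pr[Z>t+\eta].
\end{equation}

For the remaining part write $Z=Z'+(N-\omega)/t$. Then $Z'$ is a function of the children of the root, and each additional child increases it by at least $1$. Given $x$, the children form a Poisson process of total mass $\theta\mu(x)$. For $l\le2t$, the multivariate Mecke formula gives
\[
(\theta\mu(x))^l\,\Pr[Z'>t+1-l,\ D\le2t\mid x]\le\Ex\bigl[(D)_l\,\mathbf 1\{Z'>t+1,\ D\le4t\}\mid x\bigr].
\]
By Chebyshev's inequality for $N$, we have $\Pr[Z'>t+1,\,D\le4t]\le2\Pr[Z>t+\eta]$. Therefore
\begin{equation}
\label{eq:shift}
\Pr[\mathcal C,\ Z'>t+1-l]\le(C\theta)^l\,\Pr[Z>t+\eta].
\end{equation}
This holds for all $l\ge1$, since the left side no longer changes once $l>t+1$.

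Now let $i\ge0$ be an integer. On $\mathcal C$, by \eqref{eq:tail}, the conditional probability that $N-\omega>\max(\theta^{5/3},it)$ is at most $\exp(-c(i+1)\theta^{1/3})$. If $N-\omega\le(i+1)t$ and $Z>t-\eta$, then $Z'>t-i-2$. Applying \eqref{eq:shift} with $l=i+3$,
\[
\Pr[\mathcal C,\ Z>t-\eta,\ N>\omega+\theta^{5/3}]\le\sum_{i\ge0}(C\theta)^{i+3}e^{-c(i+1)\theta^{1/3}}\,\Pr[Z>t+\eta].
\]
The sum tends to zero. Together with \eqref{eq:partA}, this proves (b).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:norm}(iii)]
Passing to a subsequence, we may assume that $n\Pr[D\ge t+2]$ either tends to infinity or is bounded. In the first case $\tau=\infty$. By Lemma~\ref{lem:tree}, w.h.p.\ some vertex has degree at least $t+2$, and then \eqref{eq:column} gives $\|E\|\ge\lambda_+$. So assume the second case.

Let $\cH$ be the set of $3/4$-heavy vertices and $\cL$ its complement. Write $Z(v)$ and $Q_j(v)$ for the values of $Z$ and $Q_j$ on $T_v$. W.h.p.\ all of the following hold.
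\begin{enumerate}[(1)]
\item All degrees are at most $2t$, and $|\cH|\le n^{0.26}$, by \eqref{eq:first}.
\item $\cH$ is separated, by \eqref{eq:sep} with $r=1,2$.
\item $\|E_{\cL\cL}\|\le0.9\lambda_*$, by Lemma~\ref{lem:coarse}.
\item For every $v\in\cH$, $Q_1(v)\le4t\theta$ and $T_v$ satisfies the conclusion of Lemma~\ref{lem:Z}(a). This follows from \eqref{eq:N} and \eqref{eq:compare} with $r=1$.
\end{enumerate}
If $\cH$ is empty, then $\|E\|<\lambda_-$ by (3), so we may suppose that it is not. For $\lambda\in\{\lambda_-,\lambda_+\}$ and a sign $\varsigma=\pm1$, the matrix $\lambda-\varsigma E$ is positive definite if and only if the rescaled Schur complement
\[
\mathcal S=\lambda\bigl(\lambda-\varsigma E_{\cH\cH}-E_{\cH\cL}(\lambda-\varsigma E_{\cL\cL})^{-1}E_{\cL\cH}\bigr)
\]
is positive definite.

The balls $T_v$, $v\in\cH$, contain at most $n^{0.27}$ vertices in total. The corresponding columns of $P$ form a matrix of norm at most $\theta n^{-0.365}$, while $\|A\|$ and $\|E\|$ are $O(t)$. Consequently $E_{\cH\cH}=O(n^{-1/3})$ and, by induction on $j$,
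\begin{equation}
\label{eq:local}
E_{\cL\cL}^jE_{\cL\cH}=A_{\cL\cL}^jA_{\cL\cH}+O(n^{-1/3}),\qquad 0\le j\le3 .
\end{equation}
Column $v$ of $A_{\cL\cL}^jA_{\cL\cH}$ has squared norm $Q_j(v)$. It is supported on vertices of $T_v$ whose depth has the parity of $j+1$. So columns belonging to different $v$ are orthogonal, and so are columns belonging to consecutive $j$. Apply the identity \eqref{eq:resolvent} with $\varsigma E_{\cL\cL}$ in place of $H$. The odd terms vanish up to the error in \eqref{eq:local}, and by (3) we obtain
\begin{gather*}
\mathcal S=\diag\Bigl(\lambda^2-Q_0(v)-\frac{Q_1(v)}{\lambda^2}-\frac{Q_2(v)}{\lambda^4}\Bigr)_{v\in\cH}-\mathcal R+O(n^{-1/4}),\\
0\preceq\mathcal R\preceq C\diag\bigl(Q_3(v)/t^3\bigr)_{v\in\cH}.
\end{gather*}

By (3) and \eqref{eq:local}, $Q_{j+1}(v)^{1/2}\le\lambda_*Q_j(v)^{1/2}+o(1)$ for $j\le2$. With (4) this gives $Q_j(v)/t^j=O(\theta)$ for $j=1,2,3$ and all $v\in\cH$. So if $D_v<t_0$, the entry at $v$ of the first diagonal matrix exceeds $CQ_3(v)/t^3$ by at least $1$. If $D_v\ge t_0$, then by (4) and $\lambda^2=t+O(\theta^{-7/8})$, that entry is $t-Z(v)+o(\eta)$, and $Q_3(v)/t^3=o(\eta)$.

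Let $\cT_\pm$ be the set of moderate trees with $D\ge t_0$ and $Z>t\pm\eta$. If no $T_v$ lies in $\cT_-$, then $\mathcal S\succ0$ at $\lambda=\lambda_-$ for both signs, so $\|E\|<\lambda_-$. If some $T_v$ lies in $\cT_+$, then $\mathcal S$ has a negative diagonal entry at $\lambda=\lambda_+$, so $\|E\|\ge\lambda_+$.

Finally, $n\Pr[T\in\cT_\pm]=n\Pr[Z>t\pm\eta]+o(1)$ by \eqref{eq:N}, and both quantities tend to $\tau$ by Lemma~\ref{lem:Z}(b). Lemma~\ref{lem:tree} now gives
\[
\liminf\Pr[\|E\|<\lambda_-]\ge e^{-\tau},\qquad\liminf\Pr[\|E\|\ge\lambda_+]\ge1-e^{-\tau}.
\]
The two events are disjoint, so both probabilities converge as claimed.
\end{proof}

\section{Central limit theorem for the trimmed embedding}
\label{sec:trim}
The failure in Theorem~\ref{thm:main} is caused by a small number of vertices of large degree. Removing their edges restores the limit theorem, with the same covariance, over the whole range in which degrees diverge. The rule below requires no knowledge of $\rho$ or $F$ beyond the dimension $d$.

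\begin{theorem}
\label{thm:trim}
Let $\bar D=n^{-1}\sum_vD_v$ and $s=\bar D^{3/2}$. The central limit theorem holds for the embedding of $A^{(s)}$ if and only if $\theta\to\infty$.
\end{theorem}

\begin{proof}
Necessity follows from the last paragraph of the proof of Theorem~\ref{thm:main}, since isolated vertices remain isolated. Suppose that $\theta\to\infty$. The variable $\bar D/\theta$ has mean $(1-1/n)\bar\mu$ and variance $O(1/n)$, so w.h.p.\ $2\theta\le s\le2\theta^{3/2}$. Put $H=A^{(s)}-P$. By Proposition~\ref{prop:LLV}, $\|H\|=\OP(\theta^{3/4})$, and w.h.p.
\[
\|(H-E)X\|_F^2\le\sum_{i\notin J}D_i^2 .
\]
By the Cauchy--Schwarz inequality, the right-hand side has mean at most $Cn\theta^2(\theta e^{-\theta/4})^{1/2}=o(n)$. Hence $\|(H-E)V\|=\oP(1)$. Now apply Lemma~\ref{lem:linear}, and then Lemma~\ref{lem:gram} to the embedding of $A^{(s)}$, with $\mathcal A_n$ the whole sample space.
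\end{proof}

\section{Discussion}
\label{sec:disc}
Theorems~\ref{thm:main} and~\ref{thm:trim} separate three regimes. When $n\rho_n$ is bounded, isolated vertices rule out a normal limit for either embedding. When $n\rho_n$ diverges but stays below $\theta_c$, a typical vertex has enough edges for a normal limit. The ordinary embedding nevertheless loses a dimension to an eigenvector of the noise, and trimming repairs this. Above $\theta_c$ no regularization is needed. Since the condition $n\rho_n\to\infty$ is necessary in any case, trimming recovers everything that the ordinary embedding loses.

Several questions remain. We have kept $F$ and $d$ fixed and have treated only positive semidefinite kernels; we expect a similar criterion for the indefinite model of \citet{rubin2022}. We have not tried to optimize the remainder bound $\theta^{-1/4}$ or to obtain Berry--Esseen bounds below $\log n$. Finally, \citet{athreya2013} raise the question of joint limits for a growing number of rows. The proof of Lemma~\ref{lem:gram} gives convergence of the empirical distribution of all $n$ residuals whenever the central limit theorem holds. A normal approximation that is uniform over the rows would require denser graphs, because an isolated vertex has a residual of order $\sqrt\theta$.

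\begin{thebibliography}{99}
\small
\bibitem[Abbe et~al.(2020)]{abbe2020}
E.~Abbe, J.~Fan, K.~Wang, and Y.~Zhong. Entrywise eigenvector analysis of random matrices with low expected rank. \emph{Ann. Statist.}, 48, 2020.

\bibitem[Alt et~al.(2023)]{alt2023}
J.~Alt, R.~Ducatez, and A.~Knowles. Poisson statistics and localization at the spectral edge of sparse Erd\H{o}s--R\'enyi graphs. \emph{Ann. Probab.}, 51, 2023. arXiv:2106.12519.

\bibitem[Athreya et~al.(2013)]{athreya2013}
A.~Athreya, V.~Lyzinski, D.~J. Marchette, C.~E. Priebe, D.~L. Sussman, and M.~Tang. A central limit theorem for scaled eigenvectors of random dot product graphs. arXiv:1305.7388, 2013.

\bibitem[Benaych-Georges et~al.(2019)]{benaych2019}
F.~Benaych-Georges, C.~Bordenave, and A.~Knowles. Largest eigenvalues of sparse inhomogeneous Erd\H{o}s--R\'enyi graphs. \emph{Ann. Probab.}, 47, 2019.

\bibitem[Cape et~al.(2019)]{cape2019}
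J.~Cape, M.~Tang, and C.~E. Priebe. Signal-plus-noise matrix models: eigenvector deviations and fluctuations. \emph{Biometrika}, 106, 2019.

\bibitem[Dionigi et~al.(2022)]{dionigi2022}
P.~Dionigi, D.~Garlaschelli, R.~S. Hazra, F.~den Hollander, and M.~Mandjes. Central limit theorem for the principal eigenvalue and eigenvector of Chung--Lu random graphs. arXiv:2207.03531, 2022.

\bibitem[Erd\H{o}s et~al.(2013)]{erdos2013}
L.~Erd\H{o}s, A.~Knowles, H.-T. Yau, and J.~Yin. Spectral statistics of Erd\H{o}s--R\'enyi graphs I: local semicircle law. \emph{Ann. Probab.}, 41, 2013.

\bibitem[Feige and Ofek(2005)]{feige2005}
U.~Feige and E.~Ofek. Spectral techniques applied to sparse random graphs. \emph{Random Structures Algorithms}, 27, 2005.

\bibitem[F\"uredi and Koml\'os(1981)]{furedi1981}
Z.~F\"uredi and J.~Koml\'os. The eigenvalues of random symmetric matrices. \emph{Combinatorica}, 1, 1981.

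\bibitem[Krivelevich and Sudakov(2003)]{krivelevich2003}
M.~Krivelevich and B.~Sudakov. The largest eigenvalue of sparse random graphs. \emph{Combin. Probab. Comput.}, 12, 2003.

\bibitem[Le et~al.(2017)]{le2017}
C.~M. Le, E.~Levina, and R.~Vershynin. Concentration and regularization of random graphs. \emph{Random Structures Algorithms}, 51, 2017. arXiv:1506.00669.

\bibitem[Rubin-Delanchy et~al.(2022)]{rubin2022}
P.~Rubin-Delanchy, J.~Cape, M.~Tang, and C.~E. Priebe. A statistical interpretation of spectral embedding: the generalised random dot product graph. \emph{J. R. Stat. Soc. Ser. B}, 84, 2022.

\bibitem[Tang and Priebe(2018)]{tang2018}
M.~Tang and C.~E. Priebe. Limit theorems for eigenvectors of the normalized Laplacian for random graphs. \emph{Ann. Statist.}, 46, 2018.

\bibitem[Tu et~al.(2016)]{tu2016}
S.~Tu, R.~Boczar, M.~Simchowitz, M.~Soltanolkotabi, and B.~Recht. Low-rank solutions of linear matrix equations via Procrustes flow. In \emph{International Conference on Machine Learning}, 2016.

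\bibitem[Xie(2024)]{xie2024}
F.~Xie. Entrywise limit theorems for eigenvectors of signal-plus-noise matrix models with weak signals. \emph{Bernoulli}, 30, 2024. arXiv:2106.09840.

\bibitem[Young and Scheinerman(2007)]{young2007}
S.~J. Young and E.~R. Scheinerman. Random dot product graph models for social networks. In \emph{Algorithms and Models for the Web-Graph}, 2007.
\end{thebibliography}

\end{document}
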